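\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[textheight=8.9in,textwidth=6.7in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
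\newcommand{\cR}{\mathcal R}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Eichler--Selberg relations in every weight and level]{Eichler--Selberg relations for singular moduli\\ in every weight and level, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Matsusaka and Ono found an analogue of the Eichler--Selberg trace formula for $\SL_2(\Z)$ in which traces of singular moduli take the place of class numbers. We prove such a relation for every subgroup of finite index, every integral weight, every Hecke operator and every weakly holomorphic modular function. We also prove a converse: the Fourier coefficients of every weakly holomorphic modular form on $\Gamma_1(N)$, of any integral weight including weight one, are Eichler--Selberg sums of singular moduli. This extends Kaneko's formula for the coefficients of $j(\tau)$ to all such forms. In level one, the traces of three fixed modular functions suffice in every weight $k\ge4$. We deduce a trace formula that contains no class numbers, Poincar\'e series or shifted convolution $L$-values.
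\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Write $\tau=u+iv\in\bbH$, $\e(z)\coloneqq e^{2\pi iz}$ and $q\coloneqq\e(\tau)$. The values of $j(\tau)=q^{-1}+744+\cdots$ at imaginary quadratic points are called \emph{singular moduli}, and we use the same name for such values of other modular functions. For $m\geq1$, let $j_m(\tau)$ be the polynomial in $j(\tau)$ of the form $q^{-m}+O(q)$. For $d>0$, Zagier \cite{Zagier2002} studied the traces
\[
\bt_m(d)\coloneqq\sum_Q\frac{j_m(\alpha_Q)}{w_Q}.
\]
Here $Q$ runs over the classes of positive definite integral binary quadratic forms of discriminant $-d$, the point $\alpha_Q\in\bbH$ is the root of $Q$, and $w_Q$ is the order of its stabilizer in $\mathrm{PSL}_2(\Z)$. One sets $\bt_m(0)=2\sigma_1(m)$, $\bt_m(-\kappa^2)=-\kappa$ for $\kappa\mid m$, and $\bt_m(d)=0$ for the other $d<0$.

Let $k=2\nu+2$, and let $p_k(r,n)$ be the coefficient of $X^{k-2}$ in $(1-rX+nX^2)^{-1}$. Substituting $\bt_m$ for the class numbers in the Eichler--Selberg trace formula leads to the series
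\begin{equation}\label{G}
\cG_{m,\nu}(\tau)\coloneqq-\frac12\sum_{n\gg-\infty}\sum_{r\in\Z}p_k(r,n)\,\bt_m(4n-r^2)\,q^n .
\end{equation}
Deng, Matsusaka and Ono evaluated it in terms of the Poincar\'e series $P_{k,-n}=q^{-n}+O(q)$, where $P_{k,0}=E_k$.

\begin{theorem*}[{\cite[Theorem 1.4]{DMO}}]
For $m,\nu\ge1$, we have
\begin{equation}\label{DMO}
\cG_{m,\nu}=\sum_{\kappa\mid m}\sum_{0<r\le\kappa}r^{k-1}P_{k,-r(\kappa-r)}
+\sum_f\left(-24\sigma_1(m)+\frac{(k-2)!}{(4\pi)^{k-1}}\frac{\widehat L(f,m;k-1)}{\|f\|^2}\right)f,
\end{equation}
where $f=\sum c_f(n)q^n$ runs over the normalized Hecke eigenforms in $S_k(\SL_2(\Z))$, and
\[
\widehat L(f,m;s)=\sum_{n\ge1}c_f(n)c_f(n+m)\bigl(n^{-s}-(n+m)^{-s}\bigr).
\]
\end{theorem*}

The companion case $\nu=0$ contains Kaneko's formula \cite{Kaneko} for the coefficients of $j(\tau)$ in terms of singular moduli. In higher level, Bruinier and Funke \cite{BF} proved the modularity of generating series of traces. Analogues of Kaneko's formula, and related recursions, are known for Hauptmoduln of certain groups of genus zero (see \cite{Cho,Matsusaka2017} and the survey \cite{Matsusaka2025}). We are not aware of a version of \eqref{DMO} beyond level one.

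We answer three questions raised by \eqref{DMO}. What is the relation for an arbitrary group, weight and modular function? Which modular forms have a formula like Kaneko's? Can the Poincar\'e series and the $L$-values be removed from the trace formula \cite[Corollary 1.5]{DMO} that follows from \eqref{DMO}?

Let $\Gamma\subset\SL_2(\Z)$ have finite index, and let $k$ be any integer, assumed even if $-1\in\Gamma$. We write $S_k(\Gamma)\subset M_k(\Gamma)\subset M_k^!(\Gamma)$ for the cusp forms, the holomorphic forms and the weakly holomorphic forms. The group $G\coloneqq\GL_2^+(\Q)$ acts by
\[
(F|_k\alpha)(\tau)\coloneqq(\det\alpha)^{k-1}(c\tau+d)^{-k}F(\alpha\tau),\qquad\alpha=\smat{a&b\\c&d}.
\]
Fix representatives $\fa=\sigma_\fa\infty$ for the cusps, with $\sigma_\fa\in\SL_2(\Z)$ and $\sigma_\infty=1$. Let $\Gamma_\fa\subset G_\fa$ be the stabilizers of $\fa$, and let $h_\fa$ be its width for $\pm\Gamma$. Put $\theta_\fa=1/2$ if $k$ is odd and $\fa$ is irregular, and $\theta_\fa=0$ otherwise. We denote the coefficient of $q^n$ in $F|\sigma_\fa$ by $c_\fa(F;n)$. In weights $k$ and $2-k$, the exponents $n$ lie in $\cN_\fa\coloneqq h_\fa^{-1}(\Z+\theta_\fa)$.

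We allow Hecke operators to have modular functions as coefficients. A \emph{symbol} is a function $\Phi$ on $G\times\bbH$, supported on finitely many double cosets $\Gamma\alpha\Gamma$, such that
\[
\Phi(\gamma\alpha\gamma',\tau)=\Phi(\alpha,\gamma'\tau)\quad(\gamma,\gamma'\in\Gamma)
\qquad\text{and}\qquad
\Phi(\alpha,\cdot)\in M_0^!(\Gamma\cap\alpha^{-1}\Gamma\alpha).
\]
Symbols act on $M_k^!(\Gamma)$, and they compose, by the rules
\[
\Phi F\coloneqq\sum_{\alpha\in\Gamma\backslash G}\Phi(\alpha,\cdot)\,F|_k\alpha,
\qquad
(\Phi\Psi)(\delta,\tau)=\sum_{\alpha\in\Gamma\backslash G}\Phi(\alpha,\tau)\Psi(\delta\alpha^{-1},\alpha\tau).
\]
A \emph{Hecke operator} is a symbol that is independent of $\tau$. This includes the projections onto a nebentypus. A function $\varphi\in M_0^!(\Gamma)$ is a symbol supported on $\Gamma$.

For elliptic $\alpha=\smat{a&b\\c&d}\in G$, let $\tau_\alpha\in\bbH$ be its fixed point, let $\rho_\alpha\coloneqq c\tau_\alpha+d$, and let $\Gamma_\alpha$ be its centralizer in $\Gamma$. We define the \emph{Eichler--Selberg sum} of $\Phi$ by
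\begin{equation}\label{E}
\cE(\Phi)\coloneqq\sum_{[\alpha]}\frac{\Phi(\alpha,\tau_\alpha)}{\#\Gamma_\alpha}\cdot\frac{\overline{\rho}_\alpha^{\,k-1}}{\rho_\alpha-\overline\rho_\alpha}
-\sum_\fa\sum_{\alpha\in\Gamma_\fa\backslash G_\fa}\frac{a^{k-1}}{d}\,
\CT\left[\Phi(\alpha,\sigma_\fa\tau)\,C_\fa\Bigl(\frac{a\tau+b}{d}-\tau\Bigr)\right].
\end{equation}
The first sum is over the $\Gamma$-conjugacy classes of elliptic elements, and so it is a finite sum of singular moduli. In the second sum, $\sigma_\fa^{-1}\alpha\sigma_\fa=\smat{a&b\\0&d}$, the operator $\CT$ takes the constant term of the $q$-expansion, and
\[
C_\fa(z)\coloneqq\frac{\e(-\theta_\fa z/h_\fa)}{1-\e(-z/h_\fa)}.
\]
A coset that contains a scalar matrix is represented by that matrix, and $C_\fa(0)$ is then read as $\frac12-\theta_\fa-\frac{k-1}{12}h_\fa E_2(\tau)$. The second sum is elementary, since it involves only the principal parts and constant terms of $\Phi$. It plays the role of the values $\bt_m(d)$ with $d\le0$. Indeed, in level one $\cE(j_mT_n)$ is the $n$th coefficient of $\cG_{m,\nu}$ (see Section~\ref{levelone}).

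Poincar\'e series do not converge for $k\le2$, so we isolate the property of them that matters. Let $\cK$ be the space of tuples $x=(x_\fa)$ of formal series $x_\fa=\sum_{n\in\cN_\fa,\,n\gg-\infty}c_\fa(x;n)q^n$, with the pairing
\[
\{x,y\}\coloneqq\sum_\fa h_\fa\CT[x_\fa y_\fa].
\]
Fourier expansion embeds $M_k^!(\Gamma)$ and $M_{2-k}^!(\Gamma)$ in $\cK$, and symbols act on $\cK$ termwise in weight $k$. Let $q_\fa^n$ be the tuple that is $q^n$ at $\fa$ and $0$ elsewhere. A \emph{Poincar\'e system} is a family
\[
P_{\fa,-n}=q_\fa^{-n}+P^+_{\fa,-n}\in\cK\qquad(n\in\cN_\fa,\ n\ge0),
\]
where $P^+_{\fa,-n}$ has only positive exponents, for which the operator
\[
\pi_Sx\coloneqq x-\sum_\fa\sum_{n\ge0}c_\fa(x;-n)P_{\fa,-n}
\]
maps $M_k^!(\Gamma)$ to $S_k(\Gamma)$. Such systems exist in every weight. For $k\ge3$, the classical Poincar\'e series form one. We write $\Phi^t$ for the transpose of $\Phi$ under the pairing, and we put $\pi_M\coloneqq(1-\pi_S)^t$.

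\begin{theorem}\label{thm:general}
For every $\Gamma$, every weight $k$, every symbol $\Phi$ and every Poincar\'e system, we have
\[
\cE(\Phi)=\Tr\bigl(\pi_S\Phi\mid S_k(\Gamma)\bigr)-\Tr\bigl(\pi_M\Phi^t\mid M_{2-k}(\Gamma)\bigr)
+\sum_\fa\sum_{n\ge0}c_\fa\bigl(\Phi P^+_{\fa,-n};-n\bigr).
\]
The last sum is finite, and the second trace is zero if $k\ge3$.
\end{theorem}

\begin{remark*}
If $\Phi$ is a Hecke operator, then the last sum vanishes, and we recover the Eichler--Selberg trace formula in Shimura's form \cite{Shimura}. In level one we may choose a system with rational coefficients, and then every term of the relation for $j_mT_n$ is rational.
\end{remark*}

The $L$-values in \eqref{DMO} come from one particular choice of system. For $F\in M_k^!(\Gamma)$ and $g\in S_k(\Gamma)$, let $\langle F,g\rangle\coloneqq\int_{\Gamma\backslash\bbH}F\overline g\,v^{k-2}\,du\,dv$. All such integrals are understood as limits of integrals truncated at height $v_0\to\infty$ in each cusp. We call a Poincar\'e system \emph{orthogonal} if $\langle\pi_SF,g\rangle=\langle F,g\rangle$ for all such $F$ and $g$. Orthogonal systems always exist, and for $k\ge3$ the classical system is orthogonal. For $f,g\in S_k(\Gamma)$ and $0<m\in h_\fa^{-1}\Z$, we let
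\begin{equation}\label{Lambda}
\Lambda_\fa(f,g,m)\coloneqq h_\fa\sum_{n>0}c_\fa(f;n+m)\overline{c_\fa(g;n)}\times
\begin{cases}
\dfrac{(k-2)!}{(4\pi)^{k-1}}\bigl(n^{1-k}-(n+m)^{1-k}\bigr)&\text{if }k\ge2,\\[2mm]
\log(1+m/n)&\text{if }k=1.
\end{cases}
\end{equation}
For $\varphi\in M_0^!(\Gamma)$, we let $\Av(\varphi)\coloneqq\sum_\fa h_\fa\CT[\varphi(\sigma_\fa\tau)E_2(\tau)]\big/\sum_\fa h_\fa$. For instance, $\Av(j_m)=-24\sigma_1(m)$.

\begin{theorem}\label{thm:L}
Let $\Gamma$ be a congruence subgroup, let $k\ge1$, and fix an orthogonal Poincar\'e system. For every $\varphi\in M_0^!(\Gamma)$ and every Hecke operator $T$, we have
\begin{align*}
\cE(\varphi T)={}&\sum_\fa\sum_{a\ge0,\ b>0}c_\fa(\varphi;-a-b)\,c_\fa(TP_{\fa,-a};b)+\Av(\varphi)\Tr\bigl(T\mid S_k(\Gamma)\bigr)\\
&+\sum_f\sum_\fa\sum_{m>0}c_\fa(\varphi;-m)\frac{\Lambda_\fa(Tf,f,m)}{\|f\|^2}-\Tr\bigl(\pi_M(\varphi T)^t\mid M_{2-k}(\Gamma)\bigr),
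\end{align*}
where $f$ runs over an orthogonal basis of $S_k(\Gamma)$.
\end{theorem}

The case $\Gamma=\SL_2(\Z)$, $k\ge4$, $\varphi=j_m$ and $T=T_n$ is \eqref{DMO}.

\begin{example*}
Let $\Gamma=\Gamma_1(3)$, $k=3$ and $\varphi=(\eta(\tau)/\eta(3\tau))^{12}=q^{-1}-12+\cdots$, which vanishes at the cusp $0$. There are no cusp forms, and so $\cE(\varphi T_n)$ is the $n$th coefficient of
\[
P_{\infty,0}=\eta(\tau)^9/\eta(3\tau)^3=1-9q+27q^2+\cdots.
\]
For $n=2$ there are two elliptic classes. They have $\tau_\alpha=(\pm1+\sqrt{-2})/3$, $\rho_\alpha=\pm\sqrt{-2}$ and $\varphi(\tau_\alpha)=-23\mp10\sqrt{-2}$, and together they contribute $20$. The cusp $\infty$ contributes $11-4$, and the total is $27$.
\end{example*}

Our next result answers the second question. Here $T_n$ is the usual Hecke operator for $\Gamma_1(N)$, with $n$ not necessarily prime to $N$.

\begin{theorem}\label{thm:converse}
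If $\Gamma=\Gamma_1(N)$, then the following are true.

\noindent
1) If $k\ge3$, then for every symbol $\Phi$ there is a form $F\in M_k^!(\Gamma)$ such that
\begin{equation}\label{Kaneko}
c_\infty(F;n)=\cE(\Phi T_n)\qquad\text{for all }n\ge1.
\end{equation}

\noindent
2) Conversely, for every weight $k$ and every $F\in M_k^!(\Gamma)$, there is a symbol $\Phi$ for which \eqref{Kaneko} holds.
\end{theorem}

Thus the $n$th coefficient of $F$ is given by the values of finitely many fixed modular functions at CM points of discriminant $r^2-4dn$, where $d$ lies in a fixed finite set, together with elementary terms.

\begin{remark*}
Kaneko's identity is the case $N=1$, $k=2$, $F=q\,dj/dq$ and $\Phi=-j_2$. It is well known that cusp forms of weight at least $2$ can be recovered from the classical trace formula. The point of 2) is that it also covers forms with poles on curves of any genus, as well as all newforms of weight one, including the icosahedral ones. The proof gives the existence of $\Phi$, but not a closed formula for it.
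\end{remark*}

In level one we can name the modular functions, and they do not depend on the weight.

\begin{theorem}\label{thm:three}
If $k=2\nu+2\ge4$, then $M_k^!(\SL_2(\Z))$ is spanned by the forms $T_h\cG_{m,\nu}$ with $h\ge1$ and $m\in\{1,2,3\}$.
\end{theorem}

The trace form $\sum_ff$ and the forms $T_h\cG_{m,\nu}$ have rational coefficients, and so we obtain an answer to the third question.

\begin{corollary}\label{cor}
For every even $k\ge4$ there are rational numbers $x_{m,h}$, almost all zero, such that for all $n\ge1$ we have
\[
\Tr\bigl(T_n\mid S_k(\SL_2(\Z))\bigr)=\sum_{m=1}^3\sum_{h\ge1}x_{m,h}\sum_{d\mid(h,n)}d^{k-1}\sum_{r\in\Z}p_k\Bigl(r,\frac{hn}{d^2}\Bigr)\,\bt_m\Bigl(\frac{4hn}{d^2}-r^2\Bigr).
\]
\end{corollary}

\begin{example*}
For $k=12$, the corollary is the identity $246312\,\Delta=T_2\cG_{1,5}-2049\,\cG_{1,5}$.
\end{example*}

\begin{remark*}
The proof shows that $m=3$ may be dropped whenever $T_2$ has an irreducible characteristic polynomial on $S_k$, as Maeda's conjecture predicts. We cannot drop it unconditionally. We also do not know whether polynomials in $j(\tau)$ suffice in Theorem~\ref{thm:converse} when $N>1$.
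\end{remark*}

The proof of \eqref{DMO} in \cite{DMO} goes through Poincar\'e series of weight $3/2$. We use no forms of half-integral weight. In Section~\ref{sec:kernel} we prove Theorem~\ref{thm:general} by applying the residue theorem to a kernel with a pole on the diagonal. For Hecke operators this is the method of Eichler \cite{Eichler} and Shimura \cite{Shimura}, and our use of traces on Laurent series is in the spirit of Tate \cite{Tate}. The idea of weighting the trace formula by an automorphic function goes back to Zagier \cite{Zagier1977}, who used Eisenstein series. In Section~\ref{sec:L} we identify the $L$-values. In Section~\ref{sec:formal} we study formal series in two variables along Hecke correspondences, and in Section~\ref{sec:converse} we deduce Theorem~\ref{thm:converse} by duality. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}.

\section{Eichler's kernel and the proof of Theorem \ref{thm:general}}\label{sec:kernel}

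\subsection{Formal expansions}

Put $V\coloneqq M_k^!(\Gamma)$ and $V'\coloneqq M_{2-k}^!(\Gamma)$. A subscript on $\cK$ restricts the exponents. For example, $V\cap\cK_{>0}=S_k(\Gamma)$ and $V'\cap\cK_{\ge0}=M_{2-k}(\Gamma)$. We let $\Pi_{\le0}$ be the projection onto $\cK_{\le0}$ along $\cK_{>0}$. A linear functional that vanishes on some $\cK_{>c}$ equals $\{\cdot,y\}$ for a unique $y\in\cK$. This defines the transposes in the introduction.

\begin{lemma}[Serre duality]\label{lem:Serre}
The annihilator of $M_{2-k}(\Gamma)$ in $\cK$ is $V+\cK_{>0}$. Moreover, each of $V$ and $V'$ is the annihilator of the other.
\end{lemma}

\begin{proof}
The first claim is standard (see \cite[Theorem 3.1]{Borcherds}), and $\{V,V'\}=0$ by the residue theorem. Suppose that $x$ annihilates $V'$. The first claim, applied to $x\Delta^{-r}$ in weight $k-12r$, gives $x\in V+\cK_{>r}$ for all $r\geq0$. Since $V\cap\cK_{>r}=0$ for large $r$, we get $x\in V$. The roles of $k$ and $2-k$ may be exchanged.
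\end{proof}

If $V_0$ is a complement of $S_k(\Gamma)$ in $V$, then $\Pi_{\le0}$ is injective on $V_0$. Extend the inverse map to a linear section $\cK_{\le0}\to\cK$ of $\Pi_{\le0}$. The images of the $q_\fa^{-n}$ form a Poincar\'e system. It is orthogonal if $V_0$ is the orthogonal complement of $S_k(\Gamma)$.

Every $\delta\in G$ has the form $\gamma\sigma_\fa\beta$ with $\gamma\in\Gamma$ and $\beta=\smat{a&b\\0&d}$. For $x\in\cK$, we define the formal series
\[
x|_k\delta\coloneqq\frac{a^{k-1}}d\,x_\fa\Bigl(\frac{a\tau+b}d\Bigr).
\]
By the choice of $\cN_\fa$, it does not depend on the factorization. Symbols act on $\cK$ by
\[
(\Phi x)_\fb=\sum_{\alpha\in\Gamma\backslash G}\Phi(\alpha,\sigma_\fb\tau)\cdot x|_k\alpha\sigma_\fb .
\]
This action extends the one on $V$ and respects composition. Since $a/d>0$, Hecke operators preserve both $\cK_{>0}$ and $\cK_{\le0}$.

Let $\cD_B$ be the space of matrices $H=(H_{\fa\fb}(w,\tau))$ of formal series in the monomials $\e(lw+n\tau)$, where $l\in\cN_\fa$, $n\in\cN_\fb$ and $l,n\ge-B$. Put $\cD\coloneqq\bigcup_B\cD_B$. We define $H|(\delta,\delta')$ as above, using weight $k$ in $w$ and weight $2-k$ in $\tau$. We regard $H$ as an operator on $\cK$, and we define its trace, by
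\[
(Hx)_\fa(w)\coloneqq\sum_\fb h_\fb\CT_\tau[H_{\fa\fb}(w,\tau)x_\fb(\tau)],\qquad
\Tr H\coloneqq\sum_\fa h_\fa\CT[H_{\fa\fa}(\tau,\tau)].
\]
Thus $\Tr H$ is the finite sum $\sum_{\fa,n}c_\fa(Hq_\fa^n;n)$. For $x,y\in\cK$, the element $x\otimes y\coloneqq(x_\fa(w)y_\fb(\tau))$ is the operator $\{\cdot,y\}x$, and its trace is $\{x,y\}$. The composite $\Phi H\in\cD$ is obtained by applying $\Phi$ in the variable $w$. As $\Phi V\subset V$, we have
\begin{equation}\label{vanish}
\Tr(\Phi H)=0\qquad\text{for all }H\in V\otimes V'.
\end{equation}

\subsection{The kernel}

Put $\iota\coloneqq\#(\Gamma\cap\{\pm1\})$. For a meromorphic modular form $\Omega$ of weight $2$ on $\Gamma$, the residue theorem reads
\begin{equation}\label{residue}
\sum_\fa h_\fa\CT[\Omega|_2\sigma_\fa]=-2\pi i\sum_{\tau_0\in\Gamma\backslash\bbH}\frac{\iota}{\#\Gamma_{\tau_0}}\Res_{\tau=\tau_0}\Omega(\tau).
\end{equation}

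\begin{lemma}\label{lem:kernel}
There is a meromorphic function $K(w,\tau)$ on $\bbH^2$, of weight $(k,2-k)$ on $\Gamma\times\Gamma$, with the following properties.

\noindent
1) Its only poles are simple poles along the curves $\tau=\gamma w$ with $\gamma\in\Gamma$, and $K-\frac1{2\pi i(w-\tau)}$ has no pole along $w=\tau$.

\noindent
2) There is an $R\in\cD$ such that for $\Im w,\Im\tau>1$ we have
\begin{equation}\label{KR}
K|(\sigma_\fa,\sigma_\fb)=\delta_{\fa\fb}\,h_\fa^{-1}C_\fa(w-\tau)+R_{\fa\fb}(w,\tau).
\end{equation}

\noindent
3) The operator $\Pi\coloneqq\Pi_{\le0}+R$ is a projection of $\cK$ onto $V$.
\end{lemma}

\begin{proof}
Put $\Gamma'\coloneqq\Gamma\cap\Gamma(4)$, and let $\omega$ be the line bundle of weight one forms on the smooth affine curve $\Gamma'\backslash\bbH$. Since $\omega^2$ is the cotangent bundle, the restriction of $(\omega^k\boxtimes\omega^{2-k})(\mathrm{diagonal})$ to the diagonal is trivialized by the residue. The surface $(\Gamma'\backslash\bbH)^2$ is affine, so this bundle has an algebraic section $K'$ with polar part $1/(2\pi i(w-\tau))$. The function
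\[
K\coloneqq\frac1{\iota[\Gamma:\Gamma']}\sum_{\gamma,\gamma'\in\Gamma'\backslash\Gamma}K'|(\gamma,\gamma')
\]
satisfies 1), because exactly $\iota[\Gamma:\Gamma']$ summands have a pole along $w=\tau$, each with the same residue.

In the region $\Im w,\Im\tau>1$, the function $K|(\sigma_\fa,\sigma_\fb)$ has poles only if $\fa=\fb$, and then only along $w-\tau\in h_\fa\Z$. They are cancelled by $h_\fa^{-1}C_\fa(w-\tau)$. The difference is meromorphic at the cusps because $K'$ is algebraic. This gives 2).

For $\Im\tau>\Im w$ we have $C_\fa(w-\tau)=\sum_{n\in\cN_\fa,\,n\le0}\e(n(w-\tau))$. The Fourier coefficients of $K|(1,\sigma_\fb)$ in $\tau$, taken for $\Im\tau$ large, are holomorphic functions of $w\in\bbH$ of weight $k$. By \eqref{KR}, the coefficient of $q^{-n}$ has the expansions $h_\fb^{-1}\Pi q_\fb^n$ at the cusps. Since $\Pi$ kills $\cK_{>c}$ for large $c$, it follows that $(\Pi x)(w)=\{K(w,\cdot),x\}$ lies in $V$ for every $x\in\cK$. If $F\in V$, then \eqref{residue}, applied to $K(w,\tau)F(\tau)$ for a non-elliptic point $w$, gives $(\Pi F)(w)=F(w)$.
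\end{proof}

\begin{proposition}\label{prop:geometric}
For every symbol $\Phi$, we have $\cE(\Phi)=\Tr(\Phi R)$.
\end{proposition}

\begin{proof}
By linearity, we may assume that $\Phi$ is supported on one double coset. Suppose first that this double coset contains no scalar matrix. Then
\[
\Omega(\tau)\coloneqq\sum_{\alpha\in\Gamma\backslash G}\Phi(\alpha,\tau)\,\bigl(K|(\alpha,1)\bigr)(\tau,\tau)
\]
is meromorphic of weight $2$. By Lemma~\ref{lem:kernel} 1), near $\tau_0\in\bbH$ it differs by a holomorphic function from
\[
\frac1{\iota}\sum_{\substack{\alpha\in G\\ \alpha\tau_0=\tau_0}}\Phi(\alpha,\tau)\frac{(\det\alpha)^{k-1}(c\tau+d)^{-k}}{2\pi i(\alpha\tau-\tau)}.
\]
For each $\alpha$ that contributes, we have $\det\alpha=\rho_\alpha\overline\rho_\alpha$ and $\Gamma_\alpha=\Gamma_{\tau_0}$, and the derivative of $\alpha\tau$ at $\tau_0$ is $\overline\rho_\alpha/\rho_\alpha$. Therefore the right side of \eqref{residue} is the first sum in \eqref{E}.

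We expand $\Omega$ at $\fb$ using \eqref{KR}. The term with $C_\fb$ occurs exactly for the cosets $\Gamma\alpha$ that meet $G_\fb$, and so
\begin{equation}\label{Omega}
\Omega|_2\sigma_\fb=(\Phi R)_{\fb\fb}(\tau,\tau)+\frac1{h_\fb}\sum_{\alpha\in\Gamma_\fb\backslash G_\fb}\frac{a^{k-1}}d\,\Phi(\alpha,\sigma_\fb\tau)\,C_\fb\Bigl(\frac{a\tau+b}d-\tau\Bigr).
\end{equation}
Hence $\Omega$ is meromorphic at the cusps, and \eqref{residue} gives the claim.

Now suppose that the double coset is $a\Gamma$ for a scalar $a$, and put $\varphi\coloneqq\Phi(a,\cdot)$. For $\sigma=\smat{*&*\\c&d}\in\SL_2(\Z)$, let $B_\sigma(\tau)$ be the restriction of $K|(\sigma,\sigma)-\frac1{2\pi i(w-\tau)}$ to $w=\tau$. We have
\[
\frac1{w-\tau}\Big|(\sigma,\sigma)=\Bigl(\frac{c\tau+d}{cw+d}\Bigr)^{k-1}\frac1{w-\tau},
\qquad\text{and so}\qquad
B_\sigma=B_1|_2\sigma-\frac{(k-1)c}{2\pi i(c\tau+d)}.
\]
The transformation law of $E_2$ then gives $(B_1-\frac{k-1}{12}E_2)|_2\sigma=B_\sigma-\frac{k-1}{12}E_2$. In particular, $\Omega\coloneqq a^{k-2}\varphi\cdot(B_1-\frac{k-1}{12}E_2)$ has weight $2$ on $\Gamma$. Its poles in $\bbH$ come from the elliptic elements of $a\Gamma$, exactly as before. By \eqref{KR}, we have $B_{\sigma_\fb}=R_{\fb\fb}(\tau,\tau)+(\frac12-\theta_\fb)/h_\fb$. Thus \eqref{Omega} holds with our convention for $C_\fb(0)$, and we conclude in the same way.
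\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $\cP$ be the span of the Poincar\'e system. Then $\cK=\cP\oplus\cK_{>0}$, and $\pi_S$ is the projection onto the second summand. Let $\{f_i\}$ be a basis of $S_k(\Gamma)$. The dual basis can be given by finite combinations of Fourier coefficients. Composing these with $\pi_S$, we obtain $x_i\in\cK$ such that
\[
\pi_SF=\sum_i\{F,x_i\}f_i\qquad(F\in V).
\]
Let $\{g_j\}$ be a basis of $M_{2-k}(\Gamma)$. Since the $g_j$ annihilate $\cK_{>0}$, there are $Q_j\in\cP$ with $\{Q_i,g_j\}=\delta_{ij}$. Put
\begin{equation}\label{R1}
R_1\coloneqq R_0+\sum_if_i\otimes x_i-\sum_jQ_j\otimes g_j,\qquad\text{where}\quad R_0\coloneqq1-\pi_S-\Pi_{\le0}.
\end{equation}
The operator $R_0$ kills $\cK_{>0}$ and sends $q_\fa^{-n}$ to $P^+_{\fa,-n}$. Hence $R_0\in\cD_0$ and $R_1\in\cD$.

We claim that $\Pi_1\coloneqq\Pi_{\le0}+R_1$ is a projection onto $V$. By construction it is the identity on $V$. For $x\in\cK$, the element $y\coloneqq(1-\pi_S)x-\sum_j\{x,g_j\}Q_j$ of $\cP$ annihilates $M_{2-k}(\Gamma)$. By Lemma~\ref{lem:Serre}, we have $y\in F+\cK_{>0}$ for some $F\in V$. Then $y=(1-\pi_S)F\in V$, and so $\Pi_1x\in V$.

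It follows that $R-R_1=\Pi-\Pi_1$ kills $V$, and that its image lies in a finite-dimensional space $V\cap\cK_{\ge-B}$. By Lemma~\ref{lem:Serre}, it belongs to $V\otimes V'$. Proposition~\ref{prop:geometric} and \eqref{vanish} now give
\begin{equation}\label{ER1}
\cE(\Phi)=\Tr(\Phi R_1)=\sum_\fa\sum_{n\ge0}c_\fa(\Phi P^+_{\fa,-n};-n)+\sum_i\{\Phi f_i,x_i\}-\sum_j\{\Phi Q_j,g_j\}.
\end{equation}
The sum over $i$ is $\Tr(\pi_S\Phi\mid S_k(\Gamma))$. Since $\Phi$ and $1-\pi_S$ preserve $V$, their transposes preserve $V'$. Since $1-\pi_S$ kills $\cK_{>0}$, the image of $\pi_M$ lies in $\cK_{\ge0}$. Thus $\pi_M\Phi^t$ acts on $M_{2-k}(\Gamma)$, with trace $\sum_j\{Q_j,\pi_M\Phi^tg_j\}=\sum_j\{\Phi Q_j,g_j\}$. \qed

\section{Shifted convolutions and the proof of Theorem \ref{thm:L}}\label{sec:L}

\subsection{A regularized inner product}

In this section $\Gamma$ is a congruence subgroup, $k\ge1$, and $d\mu=du\,dv/v^2$. We use three known facts.

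\begin{enumerate}
\item[(a)] For fixed $f,g\in S_k(\Gamma)$ and $m>0$, we have $\sum_{n\le X}c_\fa(f;n+m)\overline{c_\fa(g;n)}=O(X^{k-\delta})$ for some $\delta>0$. This is the sharp cutoff form of \cite[Theorem 1]{Harcos}, which allows any level and nebentypus.
\item[(b)] For $\psi\in C_c(\Gamma\backslash\bbH)$ and $0\ne m\in h_\fa^{-1}\Z$, we have $\int_0^{h_\fa}\psi(\sigma_\fa(u+iv))\e(-mu)\,du\to0$ as $v\to0$. This is the equidistribution of segments of closed horocycles (see \cite{Strombergsson}).
\item[(c)] The Laplacian $\cL\coloneqq v^2(\partial_u^2+\partial_v^2)$ is self-adjoint on $\{U\in L^2(\Gamma\backslash\bbH):\cL U\in L^2\}$, and $0$ is a simple eigenvalue that is isolated in its spectrum (see \cite{Iwaniec}).
\end{enumerate}

The next proposition is a dual form of results of Mertens and Ono \cite{MO} in even weight on $\Gamma_0(N)$, and of Das and Kalia \cite[Theorem 1.2]{DK} in weight one. We give a direct proof that treats all cusps and all weights together.

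\begin{proposition}\label{prop:inner}
If $f,g\in S_k(\Gamma)$ and $\varphi\in M_0^!(\Gamma)$, then the series \eqref{Lambda} converge, and
\[
\langle\varphi f,g\rangle=\Av(\varphi)\langle f,g\rangle+\sum_\fa\sum_{m>0}c_\fa(\varphi;-m)\Lambda_\fa(f,g,m).
\]
\end{proposition}

\begin{proof}
In both cases, the last factor in \eqref{Lambda} is the total mass of the measure
\[
d\varrho_n\coloneqq e^{-4\pi nv}(1-e^{-4\pi mv})v^{k-2}\,dv\qquad\text{on }(0,\infty).
\]
This mass is decreasing in $n$ and is $O(n^{-k})$. So \eqref{Lambda} converges by (a) and partial summation.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. For small $\varepsilon>0$, we use a truncated version of Niebur's series \cite{Niebur}:
\[
N_{\fa,m}(\tau)\coloneqq\sum_{\gamma\in\Gamma_\fa\backslash\Gamma}\psi_m(\sigma_\fa^{-1}\gamma\tau),\qquad
\psi_m(\tau)\coloneqq2\chi(v/\varepsilon)\sinh(2\pi mv)\,\e(-mu).
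\]
The sum has $O(1/\varepsilon)$ nonzero terms, uniformly in $\tau$. To see this, count the pairs $(c,d)$ with $|c\tau+d|^2\le v/\varepsilon$ for $\tau$ in the standard fundamental domain. Without the factor $\chi$, the function $\psi_m$ is harmonic. Hence $\cL\psi_m$ is $\e(-mu)$ times a function of $v$ that is $O(\varepsilon)$ and is supported in $[\varepsilon,2\varepsilon]$. It follows that $\cL N_{\fa,m}$ is bounded uniformly in $\varepsilon$. By unfolding and (b), its integral against any function in $C_c(\Gamma\backslash\bbH)$ tends to $0$. Therefore $\cL N_{\fa,m}\to0$ weakly in $L^2$ as $\varepsilon\to0$.

Above height $1/\varepsilon$ in the cusps, only the identity term of $N_{\fa,m}$ at $\fa$ survives. So
\[
\varphi_\varepsilon\coloneqq\varphi-\sum_\fa\sum_{m>0}c_\fa(\varphi;-m)N_{\fa,m}
\]
is bounded for each $\varepsilon$, and $\cL\varphi_\varepsilon\to0$ weakly in $L^2$. By (c), we have $v^kf\overline g-\langle f,g\rangle/\vol(\Gamma\backslash\bbH)=\cL U$ for some $U\in L^2$. Consequently,
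\begin{equation}\label{limit}
\int\varphi_\varepsilon f\overline g\,v^k\,d\mu-\frac{\langle f,g\rangle}{\vol(\Gamma\backslash\bbH)}\int\varphi_\varepsilon\,d\mu=\int(\cL\varphi_\varepsilon)\,U\,d\mu\longrightarrow0.
\end{equation}
Unfolding gives $\int N_{\fa,m}\,d\mu=0$. Stokes' theorem, applied to $\varphi\cdot(E_2-\frac3{\pi v})\,d\tau$, gives $\int\varphi\,d\mu=\vol(\Gamma\backslash\bbH)\Av(\varphi)$. Unfolding also gives
\[
\int N_{\fa,m}f\overline g\,v^k\,d\mu=h_\fa\sum_{n>0}c_\fa(f;n+m)\overline{c_\fa(g;n)}\int_0^\infty\chi(v/\varepsilon)\,d\varrho_n .
\]
The ratio $\int\chi(v/\varepsilon)\,d\varrho_n\big/\int d\varrho_n$ lies in $[0,1]$ and tends to $1$ as $\varepsilon\to0$. It is nonincreasing in $n$, because its derivative in $n$ is $-4\pi$ times the covariance of the nondecreasing functions $v$ and $\chi(v/\varepsilon)$. By Abel's test, the right side tends to $\Lambda_\fa(f,g,m)$. Inserting these facts in \eqref{limit} proves the proposition.
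\end{proof}

\subsection{Proof of Theorem \ref{thm:L}}

We apply Theorem~\ref{thm:general} to $\Phi=\varphi T$. Since $TP^+_{\fa,-a}$ is the part of $TP_{\fa,-a}$ with positive exponents, we have
\[
c_\fa(\varphi TP^+_{\fa,-a};-a)=\sum_{b>0}c_\fa(\varphi;-a-b)\,c_\fa(TP_{\fa,-a};b).
\]
Since the system is orthogonal, we have $\Tr(\pi_S\varphi T\mid S_k(\Gamma))=\sum_f\langle\varphi Tf,f\rangle/\|f\|^2$. Proposition~\ref{prop:inner} completes the proof. \qed

\subsection{The case of level one}\label{levelone}

Let $\Gamma=\SL_2(\Z)$, $k=2\nu+2$ and $\Phi=j_mT_n$. The elliptic classes of trace $r$ correspond to the classes of positive and negative definite forms of discriminant $r^2-4n$. They contribute $-\frac12p_k(r,n)\bt_m(4n-r^2)$ to \eqref{E}. For $ad=n$ with $a\neq d$, we have
\[
\frac1d\sum_{b\bmod d}C_\infty\Bigl(\frac{a\tau+b}d-\tau\Bigr)=\frac1{1-q^{d-a}}.
\]
So if $a-d=\kappa>0$, then the pairs $(a,d)$ and $(d,a)$ together contribute $a^{k-1}-d^{k-1}=\kappa\,p_k(a+d,n)$ when $\kappa\mid m$, and $0$ otherwise. If $n$ is a square, then the terms with $a=d$ contribute $-2(k-1)n^{\nu}\sigma_1(m)$. These are the terms of \eqref{G} with $r^2\ge4n$. Hence $\cE(j_mT_n)$ is the $n$th coefficient of $\cG_{m,\nu}$.

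For $k\ge4$, unfolding shows that the classical Poincar\'e series are orthogonal to cusp forms. Moreover, we have $c_\infty(T_nP_{k,-a};b)=c_\infty(T_bP_{k,-a};n)$ and $T_bP_{k,-a}=\sum_{d\mid(a,b)}(b/d)^{k-1}P_{k,-ab/d^2}$. With $\kappa=m/d$ and $r=b/d$, Theorem~\ref{thm:L} becomes the $n$th coefficient of \eqref{DMO}. By Proposition~\ref{prop:inner}, we may write \eqref{DMO} as
\begin{equation}\label{DMO2}
\cG_{m,\nu}=\sum_{\kappa\mid m}\sum_{0<r\le\kappa}r^{k-1}P_{k,-r(\kappa-r)}+\sum_f\frac{\langle j_mf,f\rangle}{\|f\|^2}f.
\end{equation}

\section{Formal series along Hecke correspondences}\label{sec:formal}

The key to Theorem~\ref{thm:converse} is the converse of \eqref{vanish}. To prove it, we bound the dimension of a space of formal series, deduce that its elements are algebraic, and then show that they converge. This strategy was developed for formal Fourier--Jacobi series by Aoki \cite{Aoki} and by Bruinier and Westerholt-Raum \cite{BR}. For other automatic convergence theorems, see \cite{Pollack}.

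\subsection{Convergence}

Let $\Gamma^\circ\subset\Gamma$ be normal and of finite index in $\SL_2(\Z)$. Choose $M\ge1$ with $\smat{1&M\\0&1}\in\Gamma^\circ$, and put $X\coloneqq\e(w/M)$ and $Y\coloneqq\e(\tau/M)$. For even $\kappa\ge2$, let $\cR_\kappa$ be the space of $J\in\C[[X,Y]]$ with the following property: for every upper triangular $\beta\in G$, the substitution $w=\beta\tau$ turns $J$ into the $q$-expansion of a form in $M_\kappa(\Gamma^\circ\cap\beta^{-1}\Gamma^\circ\beta)$. Clearly $\cR_\kappa\cR_{\kappa'}\subset\cR_{\kappa+\kappa'}$.

\begin{lemma}\label{lem:dim}
We have $\dim\cR_\kappa=O(\kappa^3\log^3\kappa)$.
\end{lemma}

\begin{proof}
Take $\beta=\smat{n&0\\0&1}$. The index of $\Gamma^\circ\cap\beta^{-1}\Gamma^\circ\beta$ in $\Gamma_0(n)$ is at most $[\SL_2(\Z):\Gamma^\circ]^2$, and $\Gamma_0(n)$ has index $O(n\log2n)$. By the valence formula, there is a constant $C$ such that for all $J\in\cR_\kappa$, the series $J(Y^n,Y)$ is zero or has order at most $C\kappa n\log2n$.

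Let $\cR^{(n)}\subset\cR_\kappa$ be the subspace on which $J(Y^i,Y)=0$ for $1\le i<n$. Then
\[
\dim\cR^{(n)}/\cR^{(n+1)}\le1+C\kappa n\log2n.
\]
Each $J\in\cR^{(n)}$ is divisible by $\prod_{i<n}(X-Y^i)$. Hence $\bigcap_n\cR^{(n)}=0$, and $J(Y^n,Y)$ has order at least $n(n-1)/2$. There is an $n_0=O(\kappa\log\kappa)$ such that this exceeds $C\kappa n\log2n$ for all $n\ge n_0$. For these $n$ we get $\cR^{(n)}=\cR^{(n+1)}$, and so $\cR^{(n_0)}=0$. Summing over $n<n_0$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:conv}
Every $J\in\cR_\kappa$ converges absolutely for $|X|,|Y|<1$.
\end{lemma}

\begin{proof}
The five series $J^{12}$, $E_4(w)^{3\kappa}$, $E_6(w)^{2\kappa}$, $E_4(\tau)^{3\kappa}$ and $E_6(\tau)^{2\kappa}$ lie in $\cR_{12\kappa}$. By Lemma~\ref{lem:dim}, their $\binom{L+4}4$ monomials of degree $L$ are linearly dependent for large $L$. The last four series are algebraically independent. So $J$ satisfies a polynomial equation whose coefficients are holomorphic on the unit bidisc, with leading coefficient $p(X,Y)\ne0$. Then $pJ$ satisfies a monic equation with such coefficients.

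Among the monomials of $p$, let $X^{i_0}Y^{j_0}$ be the first in lexicographic order, and fix $n>j_0$. This is the only monomial of $p$ on which $ni+j$ is minimal. Hence $p_\zeta(Y)\coloneqq p(\zeta Y^n,Y)$ is not identically zero for any $\zeta$ with $|\zeta|=1$.

If $\zeta$ is a root of unity, then $J_\zeta(Y)\coloneqq J(\zeta Y^n,Y)$ is the expansion of a modular form, and so it converges for $|Y|<1$. By the monic equation, the functions $p_\zeta J_\zeta$ are bounded on compact subsets of the disc, uniformly in $\zeta$.

Fix $\rho<1$. Given any $\zeta_0$ on the unit circle, choose $\rho'\in(\rho,1)$ such that $p_{\zeta_0}$ has no zero on $|Y|=\rho'$. For roots of unity $\zeta$ near $\zeta_0$, the functions $J_\zeta$ are uniformly bounded on this circle, and hence inside it. By compactness of the unit circle, there is a $C_\rho$ such that $|J_\zeta(Y)|\le C_\rho$ for $|Y|\le\rho$ and all roots of unity $\zeta$. If $J=\sum c_{ij}X^iY^j$, then Cauchy's inequality gives
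\[
\Bigl|\sum_{ni+j=t}c_{ij}\zeta^i\Bigr|\le C_\rho\rho^{-t}.
\]
Averaging against $\zeta^{-i}$ over the $(t+1)$th roots of unity gives $|c_{ij}|\le C_\rho\rho^{-ni-j}$. Since $\rho<1$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Modularity}

\begin{proposition}\label{prop:formal}
If $H\in\cD$ satisfies $\Tr(\Phi H)=0$ for every symbol $\Phi$, then $H\in V\otimes V'$.
\end{proposition}

\begin{proof}
We first restrict $H$ to Hecke correspondences. Fix $\alpha\in G$, and put $\Gamma^{(\alpha)}\coloneqq\Gamma\cap\alpha^{-1}\Gamma\alpha$. The formal series $(H|(\alpha\sigma,\sigma))(\tau,\tau)$, for $\sigma\in\SL_2(\Z)$, depend only on $\Gamma^{(\alpha)}\sigma$. They transform in weight $2$ when $\sigma$ is multiplied on the right by $\pm\smat{1&1\\0&1}$. So they define an element of the space $\cK$ attached to $\Gamma^{(\alpha)}$ and weight $2$.

The pairing of this element with $\varphi\in M_0^!(\Gamma^{(\alpha)})$ is $\Tr(\Phi H)$, where $\Phi$ is the symbol on $\Gamma\alpha\Gamma$ given by $\Phi(\gamma\alpha\gamma',\tau)=\varphi(\gamma'\tau)$. Indeed, both are equal to
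\[
\frac\iota2\sum_{\sigma\in\Gamma^{(\alpha)}\backslash\SL_2(\Z)}\CT\bigl[\varphi(\sigma\tau)\,(H|(\alpha\sigma,\sigma))(\tau,\tau)\bigr].
\]
By hypothesis this vanishes for all $\varphi$. Lemma~\ref{lem:Serre} then gives a form $\Omega_\alpha\in M_2^!(\Gamma^{(\alpha)})$ with
\begin{equation}\label{restrict}
\bigl(H|(\alpha\sigma,\sigma)\bigr)(\tau,\tau)=\Omega_\alpha|_2\sigma\qquad\text{for all }\sigma\in\SL_2(\Z).
\end{equation}

Next we prove convergence. Choose an integer $r\geq0$ with $H\in\cD_r$. By \eqref{restrict}, the form $(\Delta^r|_{12r}\alpha)\Delta^r\Omega_\alpha$ has no negative exponents at any cusp. Fix $\sigma,\sigma'\in\SL_2(\Z)$. For upper triangular $\beta$, take $\alpha=\sigma\beta\sigma'^{-1}$ and slash this form by $\sigma'$. Since $\Gamma^\circ$ is normal, we find that
\[
\Delta(w)^r\Delta(\tau)^r\cdot H|(\sigma,\sigma')\in\cR_{24r+2}.
\]
By Lemma~\ref{lem:conv}, the series $H|(\sigma,\sigma')$ converges on $\bbH^2$. Let $H^{s,s'}$ be the holomorphic function obtained by slashing its sum by $(\sigma^{-1},\sigma'^{-1})$. It depends only on the points $s=\sigma\infty$ and $s'=\sigma'\infty$ of $\mathbb P^1(\Q)$. By \eqref{restrict}, we have
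\begin{equation}\label{agree}
\bigl(H^{s,s'}|(\alpha,1)\bigr)(\tau,\tau)=\Omega_\alpha(\tau)\qquad\text{whenever }\alpha s'=s.
\end{equation}

Finally we compare these functions. Suppose that $s\ne t$ and $s'\ne t'$. Choose $\delta,\delta'\in G$ that send $(\infty,0)$ to $(s,t)$ and to $(s',t')$, respectively. For every rational $\lambda>0$, the matrix $\alpha=\delta\smat{\lambda&0\\0&1}\delta'^{-1}$ sends $s'$ to $s$ and $t'$ to $t$. By \eqref{agree}, the functions $H^{s,s'}$ and $H^{t,t'}$ agree at all points $(\delta(\lambda\tau),\delta'\tau)$. By the identity theorem in the first variable, they are equal. Any two pairs can be compared through a third, and so all the $H^{s,s'}$ are one function $\widetilde H$.

Thus $\widetilde H|(\sigma,\sigma')$ has the expansion $H|(\sigma,\sigma')$ for all $\sigma$ and $\sigma'$. In particular, $\widetilde H$ is invariant under $\Gamma\times\Gamma$. As a function of $w$ it lies in $V\cap\cK_{\ge-r}$, and as a function of $\tau$ it lies in $V'\cap\cK_{\ge-r}$. These spaces are finite-dimensional, and so $H\in V\otimes V'$.
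\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

\subsection{The converse}

On $\Gamma_1(N)$ we have $c_\infty(T_nF;1)=c_\infty(F;n)$. So part 2) is a special case of the following statement, which holds for every $\Gamma$ of finite index and every weight.

\begin{theorem}
Let $F\in M_k^!(\Gamma)$, let $\fa$ be a cusp, and let $0<b\in\cN_\fa$. Then there is a symbol $\Phi$ such that $\cE(\Phi T)=c_\fa(TF;b)$ for every Hecke operator $T$.
\end{theorem}

\begin{proof}
Fix a Poincar\'e system, and let $R_1$ be as in \eqref{R1}. Choose $B\ge0$ with $R_1\in\cD_B$ and with $x_i\in\cK_{\ge-B}$ for all $i$. For every Hecke operator $T$, we claim that
\begin{equation}\label{bounded}
TR_1\in\cD_B+V\otimes V'.
\end{equation}
Indeed, $T$ preserves $\cK_{>0}$, so that $TR_0$ and $Tf_i\otimes x_i$ lie in $\cD_B$. Moreover, $x-\Pi_1x\in\cK_{\ge-B}$ for every $x\in\cK$. Hence $TQ_j\in V+\cK_{\ge-B}$, which accounts for the terms $TQ_j\otimes g_j$.

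Consider the following linear functionals on $\cD$:
\[
\ell(H)\coloneqq c_\fa(HF;b)\qquad\text{and}\qquad\ell_\Phi(H)\coloneqq\Tr(\Phi H).
\]
They all vanish on $V\otimes V'$. On $\cD_B$, each of them is a finite linear combination of coefficients of $H$. Let $W$ be the space of all such finite combinations. Its full algebraic dual is $\cD_B$, and the $\ell_\Phi$ form a subspace of $W$.

If $\ell$ were not in this subspace, then some $H\in\cD_B$ would have $\ell(H)=1$ and $\ell_\Phi(H)=0$ for all $\Phi$. By Proposition~\ref{prop:formal}, this $H$ would lie in $V\otimes V'$, on which $\ell$ vanishes. This contradiction shows that for some symbol $\Phi$ we have $\ell=\ell_\Phi$ on $\cD_B$, and hence on $\cD_B+V\otimes V'$.

We have $R_1F=F-\Pi_{\le0}F$, and $T$ preserves $\cK_{\le0}$. By \eqref{ER1} and \eqref{bounded}, we conclude that
\[
\cE(\Phi T)=\ell_\Phi(TR_1)=\ell(TR_1)=c_\fa(TF-T\Pi_{\le0}F;b)=c_\fa(TF;b).\qedhere
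\]
\end{proof}

\subsection{Modularity of the generating functions}

Now let $\Gamma=\Gamma_1(N)$. For part 1), we extend the symmetry $c_\infty(T_nF;b)=c_\infty(T_bF;n)$ to the other cusps.

\begin{lemma}\label{lem:recip}
For each cusp $\fa$ and each $0<b\in\cN_\fa$, there is a Hecke operator $T_{\fa,b}$ such that $c_\fa(T_nF;b)=c_\infty(T_{\fa,b}F;n)$ for all $F\in V$ and all $n\ge1$.
\end{lemma}

\begin{proof}
We write a matrix as a pair of columns $(x,y)$. Put $e_1=\smat{1\\0}$ and $\sigma_\fa^{-1}e_1=\smat{r_1\\r_2}$. The symbol of $T_n$ is the indicator function of the integral matrices of determinant $n$ with $x\equiv e_1\pmod N$. Therefore
\[
(T_nF)|_k\sigma_\fa=\sum_{\alpha\in\Gamma\backslash G,\ \det\alpha=n}\phi(\alpha)F|_k\alpha,
\]
where $\phi$ is the indicator function of the integral matrices with $r_1x+r_2y\equiv e_1\pmod N$. For $\xi\in N^{-1}\Z^2/\Z^2$, define
\begin{align*}
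\phi_\xi(x,y)&\coloneqq\mathbf 1_{\Z^2}(x)\,\e\bigl(\det(r_1x-e_1,\xi)\bigr)\cdot\mathbf 1_{\Z^2}(y)\,\e\bigl(\det(y,r_2\xi)\bigr),\\
\psi_\xi(x,y)&\coloneqq\mathbf 1_{\Z^2}(x)\,\e\bigl(\det(r_1x-e_1,\xi)\bigr)\cdot\mathbf 1_{\Z^2}(y+r_2\xi).
\end{align*}
Then $\phi=N^{-2}\sum_\xi\phi_\xi$. Put $\psi\coloneqq N^{-2}\sum_\xi\psi_\xi$. Left multiplication by $\Gamma$ permutes the $\psi_\xi$. On the support of $\psi_\xi$, right multiplication by $\Gamma$ fixes $y$ modulo $\Z^2$, and it changes $x$ by an element of $N\Z^2+\Z N\xi$. So it fixes $\psi_\xi$. Hence the restriction of $\psi$ to determinant $b$ is a Hecke operator, which we call $T_{\fa,b}$.

Write $\alpha=\gamma\smat{a&t\\0&n/a}$, with $\gamma\in\SL_2(\Z)$, $a\ge1$ and $0\le t<n/a$. After summation over $\gamma$, the summand has period $n/a$ in $t$. We obtain
\[
c_\fa(T_nF;b)=\sum_{\gamma\in\Gamma\backslash\SL_2(\Z)}\sum_{a\ge1}a^{k-1}c_\infty\Bigl(F|_k\gamma;\frac{nb}{a^2}\Bigr)\lim_{L\to\infty}\frac1L\sum_{0\le t<L}\phi\Bigl(\gamma\smat{a&t\\0&n/a}\Bigr)\e\Bigl(\frac{bt}a\Bigr),
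\]
where $t$ runs over $N^{-1}\Z$. The same formula, with $\psi$ in place of $\phi$ and with $n$ and $b$ exchanged, gives $c_\infty(T_{\fa,b}F;n)$.

It remains to compare the two limits for $\phi_\xi$ and $\psi_\xi$. The factor that depends on $x$ is the same in both. Write $\gamma^{-1}r_2\xi=\smat{\xi_1\\\xi_2}$. Apart from that factor, each limit equals $\e(-n\xi_1/a)$ if $a\mid n$ and $b/a+\xi_2\in\Z$, and it equals $0$ otherwise.
\end{proof}

Let $k\ge3$, and take the classical Poincar\'e system, which lies in $V$. Apply \eqref{ER1} to $\Phi T_n$. There are no $g_j$. The exponents in $\Phi(\cK_{>0})$ are bounded below, so only finitely many Poincar\'e series contribute, independently of $n$. Hence $\cE(\Phi T_n)$ is a fixed finite linear combination of numbers $c_\fa(T_nF';b)$, where $b>0$ and $F'$ is a Poincar\'e series or one of the $f_i$. By Lemma~\ref{lem:recip}, the same combination of the forms $T_{\fa,b}F'$ satisfies \eqref{Kaneko}. This proves part 1). \qed

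\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Let $\Gamma=\SL_2(\Z)$ and $s\coloneqq(k-1)/2$. For a normalized eigenform $f\in S_k$, we write $c_f(n)=\lambda_nn^s$, and we put
\[
I_m\coloneqq\frac{(4\pi)^{k-1}}{(k-2)!}\langle j_mf,f\rangle.
\]

\subsection{A non-vanishing result}

\begin{proposition}\label{prop:nonvanishing}
The numbers $I_1$ and $I_3-\lambda_2(2^s+2^{-s})I_2$ are not both zero.
\end{proposition}

\begin{proof}
Suppose first that $k\le2000$. Since $\bt_1(3)=-248$ and $\bt_1(4)=492$, the coefficient of $q$ in $\cG_{1,\nu}$ is the integer $-246p_k(0,1)+248p_k(1,1)-2(k-1)$. The coefficient of $q$ in $E_k$ is not an integer when $S_k\ne0$. Indeed, it is $65520/691$ for $k=12$ and $16320/3617$ for $k=16$, and its absolute value lies in $(0,1)$ for $k\ge18$. So $\cG_{1,\nu}-E_k$ is a nonzero cusp form with rational coefficients. Farmer and James \cite{FJ} proved that the characteristic polynomial of $T_2$ on $S_k$ is irreducible over $\Q$ for $k\le2000$. Therefore every eigenform occurs in this cusp form, and \eqref{DMO2} gives $I_1\ne0$.

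Now suppose that $k>2000$. We claim that for $m\le3$ and $n_1\in\{2,4\}$, we have
\begin{equation}\label{approx}
\Bigl|I_m-\sum_{n<n_1}\lambda_n\lambda_{n+m}(1+m/n)^s\Bigr|\le k^2(1+m/n_1)^s.
\end{equation}
Put $\mathcal Q(x)\coloneqq\frac1{(k-2)!}\int_x^\infty e^{-t}t^{k-2}\,dt$. Since $\sum_{n\le x}n\le x^2$, we have $\sum_{n\ge1}n\mathcal Q(10n)\le k^2/100$. Deligne's bound gives $|\lambda_n|\le d(n)\le2\sqrt n$. Integrating over the strip $v\ge\sqrt3/2$, we get
\begin{equation}\label{norm}
\frac{(4\pi)^{k-1}}{(k-2)!}\|f\|^2\le\sum_{n\ge1}\lambda_n^2\mathcal Q(10n)\le\frac{k^2}{25}.
\end{equation}
The coefficients of $j_m$ are nonnegative. So for $v\ge1/2$ and $m\le3$, we have
\[
|j_m-q^{-m}|\le j_m(i/2)=j_m(2i)\le j(2i)^3=66^9.
\]
It follows that $|j_m-q^{-m}\mathbf 1_{v>1}|\le10^{17}\le(5/4)^s$ on the standard fundamental domain. We integrate $q^{-m}|f|^2v^k$ over $v>1$ termwise, and we bound the rest by \eqref{norm}. This gives
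\[
\Bigl|I_m-\sum_{n\ge1}\lambda_n\lambda_{n+m}(1+m/n)^s\mathcal Q(4\pi n)\Bigr|\le\frac{k^2}{25}(5/4)^s.
\]
As $|\lambda_n\lambda_{n+m}|\le8n$, the terms with $n\ge n_1$ contribute at most $\frac{2}{25}k^2(1+m/n_1)^s$. For $n\le3$ we have $1-\mathcal Q(4\pi n)\le(12\pi)^{k-1}/(k-1)!\le4^{-s}$. So replacing $\mathcal Q$ by $1$ in the remaining terms costs at most $48$. This proves \eqref{approx}.

For $k>2000$ we have $k^2(15/16)^s<10^{-20}$. We use \eqref{approx} with $n_1=4$ for $m=1$, and with $n_1=2$ for $m=2,3$. We obtain
\begin{gather*}
I_1=\lambda_22^s\bigl(1+\lambda_3(3/4)^s\bigr)+(\lambda_3\lambda_4+\epsilon_1)(4/3)^s,\\
I_2=(\lambda_3+\epsilon_2)3^s,\qquad I_3=(\lambda_4+\epsilon_3)4^s,
\end{gather*}
where $|\epsilon_i|<10^{-20}$. Suppose that $I_1=0$. Then $|\lambda_2|\le7(2/3)^s<10^{-20}$. The Hecke relation $\lambda_4=\lambda_2^2-1$ now gives
\[
\lambda_2(2^s+2^{-s})=(\lambda_3+\epsilon_4)(4/3)^s,\qquad|\epsilon_4|<10^{-10}.
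\]
Therefore $4^{-s}\bigl(I_3-\lambda_2(2^s+2^{-s})I_2\bigr)$ is within $10^{-8}$ of $-1-\lambda_3^2$. Since $\lambda_3$ is real, it is not zero.
\end{proof}

\subsection{Conclusion of the proof}

Let $\mathcal M$ be the span of the forms $T_h\cG_{m,\nu}$ with $h\ge1$ and $m\le3$. It is stable under the Hecke operators. We have $T_hP_{k,-1}=h^{k-1}P_{k,-h}$. Hence, for $m=1,2,3$, the first sum in \eqref{DMO2} equals, respectively,
\[
E_k,\qquad P_{k,-1}+(1+2^{k-1})E_k,\qquad(1+2^{1-k})T_2P_{k,-1}+(1+3^{k-1})E_k.
\]
The first two of these show that $\mathcal M+S_k=M_k^!$.

Suppose that $\mathcal M\ne M_k^!$. Then $M_k^!/\mathcal M$ is a nonzero quotient of the Hecke module $S_k$. So there are a normalized eigenform $f$ and a linear functional $\ell$ on $M_k^!$ such that
\[
\ell(\mathcal M)=0,\qquad\ell\circ T_h=c_f(h)\,\ell,\qquad\ell(f)=\frac{(4\pi)^{k-1}}{(k-2)!}\|f\|^2.
\]
This functional kills $E_k$ and the other eigenforms, because their eigenvalues differ from those of $f$. Applying it to \eqref{DMO2} for $m=1,2,3$ gives
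\[
I_1=0,\qquad\ell(P_{k,-1})+I_2=0,\qquad\lambda_2(2^s+2^{-s})\,\ell(P_{k,-1})+I_3=0.
\]
These equations contradict Proposition~\ref{prop:nonvanishing}. \qed

\begin{thebibliography}{99}

\bibitem{Aoki} H.~Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. \textbf{40} (2000), 581--588.

\bibitem{Borcherds} R.~E.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem{BF} J.~H.~Bruinier and J.~Funke, \emph{Traces of CM values of modular functions}, J. Reine Angew. Math. \textbf{594} (2006), 1--33.

\bibitem{BR} J.~H.~Bruinier and M.~Westerholt-Raum, \emph{Kudla's modularity conjecture and formal Fourier--Jacobi series}, Forum Math. Pi \textbf{3} (2015), e7.

\bibitem{Cho} B.~Cho, \emph{Recurrence relations satisfied by the traces of singular moduli for $\Gamma_0(N)$}, arXiv:2002.02409.

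\bibitem{DK} S.~Das and V.~Kalia, \emph{Shifted convolutions, cycle integrals and nearly holomorphic modular forms}, arXiv:2612.37630.

\bibitem{DMO} Y.~Deng, T.~Matsusaka and K.~Ono, \emph{Eichler--Selberg relations for singular moduli}, Forum Math. Sigma \textbf{12} (2024), e117.

\bibitem{Eichler} M.~Eichler, \emph{Eine Verallgemeinerung der Abelschen Integrale}, Math. Z. \textbf{67} (1957), 267--298.

\bibitem{FJ} D.~W.~Farmer and K.~James, \emph{The irreducibility of some level 1 Hecke polynomials}, Math. Comp. \textbf{71} (2002), 1263--1270.

\bibitem{Harcos} G.~Harcos, \emph{An additive problem in the Fourier coefficients of cusp forms}, Math. Ann. \textbf{326} (2003), 347--365.

\bibitem{Iwaniec} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

\bibitem{Kaneko} M.~Kaneko, \emph{The Fourier coefficients and the singular moduli of the elliptic modular function $j(\tau)$}, Mem. Fac. Engrg. Design Kyoto Inst. Tech. Ser. Sci. Tech. \textbf{44} (1996), 1--5.

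\bibitem{Matsusaka2017} T.~Matsusaka, \emph{The Fourier coefficients of the McKay--Thompson series and the traces of CM values}, arXiv:1703.10115.

\bibitem{Matsusaka2025} T.~Matsusaka, \emph{The Fourier coefficients and singular moduli of the elliptic modular function $j(\tau)$, revisited}, arXiv:2507.21514.

\bibitem{MO} M.~H.~Mertens and K.~Ono, \emph{Special values of shifted convolution Dirichlet series}, Mathematika \textbf{62} (2016), 47--66.

\bibitem{Niebur} D.~Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. \textbf{52} (1973), 133--145.

\bibitem{Pollack} A.~Pollack, \emph{Automatic convergence for holomorphic modular forms}, arXiv:2603.00838.

\bibitem{Shimura} G.~Shimura, \emph{On the trace formula for Hecke operators}, Acta Math. \textbf{132} (1974), 245--281.

\bibitem{Strombergsson} A.~Str\"ombergsson, \emph{On the uniform equidistribution of long closed horocycles}, Duke Math. J. \textbf{123} (2004), 507--547.

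\bibitem{Tate} J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\bibitem{Zagier1977} D.~Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\bibitem{Zagier2002} D.~Zagier, \emph{Traces of singular moduli}, Motives, polylogarithms and Hodge theory, Part I, Int. Press, 2002, 211--244.

\end{thebibliography}

\end{document}
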